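\documentclass[11pt]{article}

\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hq}{\mathcal{H}_0}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\Ker}{\mathcal{N}}
\newcommand{\PF}{\operatorname{PF}}
\newcommand{\LGD}{\operatorname{LGD}}
\newcommand{\RGD}{\operatorname{RGD}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof that pseudo-Fredholm operators\\
on a Hilbert space form a regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\PF(H)$ be the set of pseudo-Fredholm operators on a complex
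Hilbert space $H$. We give a short, self-contained proof of the theorem
of Aznay, Chabbabi and Zariouh that $\PF(H)$ is a regularity. Both
axioms are checked directly on a pair of closed hyperinvariant
subspaces. The argument needs no closedness criterion, no auxiliary
Banach spaces and no theory of the analytic core or the quasinilpotent
part. The regularity of the one-sided generalized Drazin classes, an
ingredient of the original proof, becomes a corollary.
\end{abstract}

\section{Introduction and preliminaries}

Throughout, $H$ is a complex Hilbert space, not assumed separable, and
$\B(H)$ is its algebra of bounded operators. The symbols $\Ker(T)$,
$\Ran(T)$ and $T^{-1}(L)$ stand for the kernel of $T$, its range and
the inverse image of a set $L$. If $E\subseteq F$ are closed
$T$-invariant subspaces, $T_{F/E}$ is the operator induced on $F/E$.
The operator on the zero space counts as both invertible and
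quasinilpotent. A subspace is \emph{hyperinvariant} for $T$ if it is
invariant under every bounded operator commuting with $T$.

A \emph{semi-regular} operator is an operator $S$ with closed range
such that $\Ker(S)\subseteq\Ran(S^n)$ for all $n$. A \emph{generalized
Kato decomposition} of $T$ is a splitting $H=M\oplus N$ into closed
$T$-invariant subspaces, possibly not orthogonal, with $T|_M$
semi-regular and $T|_N$ quasinilpotent. The operators having one are
Mbekhta's \emph{pseudo-Fredholm} operators~\cite{Mbekhta}, and they
form the class $\PF(H)$. Requiring $T|_M$ to be bounded below, or to be
surjective, gives the subclasses $\LGD(H)$ and $\RGD(H)$ of left and
right generalized Drazin invertible operators.

We call $(A,B,C,D)$ a \emph{B\'ezout quadruple} if its entries are
pairwise commuting elements of $\B(H)$ and $AC+BD=I$. Following Kordula
and M\"uller~\cite{KM}, a nonempty set $\mathcal S\subseteq\B(H)$ is a
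\emph{regularity} when
\begin{align}
 A^n\in\mathcal S&\iff A\in\mathcal S
 &&\text{for all }A\in\B(H),\ n\geq1,\label{eq:powers}\\
 AB\in\mathcal S&\iff A,B\in\mathcal S
 &&\text{for all B\'ezout quadruples }(A,B,C,D).\label{eq:products}
\end{align}

Aznay, Chabbabi and Zariouh~\cite[Theorem~3.4]{ACZ} showed that
$\PF(H)$ is a regularity. Their proof, the only one we know of, works
with the analytic core $\K(T)$ and the quasinilpotent part $\Hq(T)$,
through the closedness criterion of Aznay and
Chabbabi~\cite[Corollary~3.2]{AC}. Since $\Hq(T)$ need not be closed,
they build an auxiliary Banach space around each of its vectors. They
then establish a list of identities for the subspaces attached to a
B\'ezout quadruple, prove that $\LGD(H)$ is a regularity by a second
closedness criterion, and pass to $\PF(H)$ by a quotient lemma.

We prove the same theorem without these steps. Call $(E,F)$ a
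\emph{triangular pair} for $T$ if $E\subseteq F$ are closed
$T$-invariant subspaces and
\[
 T(E)=E,\qquad T_{F/E}\text{ is quasinilpotent},\qquad
 T_{H/F}\text{ is bounded below}.
\]
An operator is pseudo-Fredholm exactly when it has such a pair, and the
pair can then be taken hyperinvariant. Powers and roots inherit this
pair unchanged. For a factor in~\eqref{eq:products}, we enlarge $E$ by
one Riesz decomposition of $F/E$. For a product, we intersect the pairs
of the two factors. The last step rests on a short limit argument,
Lemma~\ref{lem:coprime}, which is the new technical point.

Several ingredients come from earlier work. The characterization by
triangular pairs is \cite[Lemma~2.1]{ACZ}, where it leads to the
criteria mentioned above; its case $E=F$ is a classical description of
semi-regularity, see~\cite{KM2}. We reprove it in full, with an explicit
projection in place of two similarities. The two series in that proof
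are those of~\cite{ACZ}, and the solvability of such operator equations
goes back to Davis and Rosenthal~\cite{DR}. The pair in
Lemma~\ref{lem:pair} is in fact $(\K(T),\K(T)+\Hq(T))$, as
in~\cite{AC,ACZ}, so its hyperinvariance is known. The Riesz
decomposition and the intersections have counterparts in
\cite[Lemma~3.2]{ACZ}, and Lemma~\ref{lem:coprime} takes the place of
the inclusion $\Hq(A)\subseteq\K(B)$ proved there.

None of these results is assumed below. The proof of the theorem uses
only the open mapping theorem and elementary spectral theory, namely
the spectral radius formula, characters and the Riesz decomposition.
We note that, for a closed $T$-invariant subspace $F$, the open mapping
theorem gives
\begin{equation}\label{eq:below}
 T_{H/F}\text{ is bounded below}
 \iff
 T^{-1}(F)=F\text{ and }\Ran(T)+F\text{ is closed}.
\end{equation}

\section{Triangular pairs and hyperinvariance}

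\begin{lemma}\label{lem:split}
If $T\in\B(H)$ has a triangular pair $(E,F)$, then it has a generalized
Kato decomposition $H=M\oplus N$ with $M\cap F=E$.
\end{lemma}

\begin{proof}
Relative to $H=E\oplus G\oplus F^\perp$, where $G=F\ominus E$, we have
\[
 T=\begin{pmatrix}S&U&*\\0&Q&V\\0&0&Z\end{pmatrix}
\]
with $S$ surjective, $Q$ quasinilpotent and $Z$ bounded below. Take a
bounded right inverse $R$ of $S$ and a bounded left inverse $J$ of $Z$.
The series
\[
 X=-\sum_{n\geq0}R^{n+1}UQ^n,\qquad
 Y=-\sum_{n\geq0}Q^nVJ^{n+1}
\]
converge by the root test, and satisfy $SX+U=XQ$ and $V+YZ=QY$. Hence
\[
 \Phi=\begin{pmatrix}X\\I\\0\end{pmatrix}:G\to H,\qquad
 \Psi=\begin{pmatrix}0&I&Y\end{pmatrix}:H\to G
\]
satisfy $T\Phi=\Phi Q$, $\Psi T=Q\Psi$ and $\Psi\Phi=I$. So $\Phi\Psi$
is a projection commuting with $T$, with kernel $M=\Ker(\Psi)$ and
range $N=\Ran(\Phi)$, and $T|_N$ is similar to $Q$.

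The form of $\Psi$ and $\Phi$ shows that $M\cap F=E$ and $F=E\oplus N$.
Since $\Ker(T)\subseteq F$, we get
$\Ker(T|_M)\subseteq E=T^n(E)\subseteq T^n(M)$ for all $n$. Also
$\Ran(T)+F=T(M)\oplus N$, so $T(M)=M\cap(\Ran(T)+F)$ is closed
by~\eqref{eq:below}. Therefore $T|_M$ is semi-regular.
\end{proof}

\begin{lemma}\label{lem:pair}
Given a generalized Kato decomposition $H=M\oplus N$ of $T$, set
\[
 E=\bigcap_{n\geq1}T^n(M),\qquad F=E\oplus N.
\]
Then:
\begin{enumerate}
\item[(i)] the subspaces $\Ran(T^n)+F$, $n\geq1$, are closed and have
intersection $F$;
\item[(ii)] $(E,F)$ is a triangular pair for $T$;
\item[(iii)] $E$ and $F$ are hyperinvariant for $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=T|_M$. As $\Ker(S)\subseteq\Ran(S^n)$, we have
\begin{equation}\label{eq:ranges}
 S^{-1}(\Ran(S^{n+1}))=\Ran(S^n)\qquad(n\geq1).
\end{equation}
The surjection $S:M\to\Ran(S)$ is open, so a subset of $\Ran(S)$ with
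closed inverse image is closed. By induction every $\Ran(S^n)$ is
closed. Thus $E$ and $F$ are closed, and (i) follows from
$\Ran(T^n)+F=\Ran(S^n)\oplus N$.

Intersecting \eqref{eq:ranges} over $n$ gives $S^{-1}(E)=E$. Hence
$T^{-1}(F)=F$ and, because $E\subseteq\Ran(S)$, also $T(E)=E$. As
$T_{F/E}$ is similar to $T|_N$, (ii) follows from (i)
and~\eqref{eq:below}.

For (iii), let $P$ be the projection onto $N$ along $M$, so that
$PT=TP$ and $\|T^nP\|^{1/n}\to0$. By (ii) there is $c>0$ such that each
$x\in E$ has a $T$-preimage in $E$ of norm at most $c\|x\|$, and
$\dist(y,F)\leq c\dist(Ty,F)$ for all $y\in H$. Let $W$ commute with
$T$. If $x\in E$, write $x=T^nx_n$ with $\|x_n\|\leq c^n\|x\|$. Then
\[
 \|PWx\|=\|T^nPWx_n\|\leq c^n\|T^nP\|\,\|W\|\,\|x\|\longrightarrow0.
\]
So $Wx=(I-P)Wx=T^n(I-P)Wx_n\in T^n(M)$ for all $n$, that is, $Wx\in E$.
If $x\in N$, then
\[
 \dist(Wx,F)\leq c^n\|T^nWx\|\leq c^n\|T^nP\|\,\|W\|\,\|x\|
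 \longrightarrow0,
\]
so $Wx\in F$.
\end{proof}

\section{The regularity axioms for pseudo-Fredholm operators}

One more lemma is needed, and only for products.

\begin{lemma}\label{lem:coprime}
Let $(A,B,C,D)$ be a B\'ezout quadruple with $B\in\PF(H)$. Let $(E,F)$
be the pair given by Lemma~\ref{lem:pair} for $B$, and let $L$ be $E$
or $F$. If $x\in H$ and $\dist(A^kx,L)^{1/k}\to0$, then $x\in L$.
\end{lemma}

\begin{proof}
All four operators leave $E$ and $F$ invariant. Put $U=AC=I-BD$. For
either choice of $L$,
\[
 \dist(U^kx,F)\leq\|C\|^k\dist(A^kx,L)\longrightarrow0.
\]
Fix $n\geq1$. Since $I-U^k=BD(I+U+\dots+U^{k-1})$, the vector
\[
 (I-U^k)^nx=x+\sum_{j=1}^n(-1)^j\binom njU^{kj}x
\]
lies in $\Ran(B^n)$, and it tends to $x$ modulo $F$ as $k\to\infty$.
Thus $x$ is in the closure of $\Ran(B^n)+F$ for every $n$, and
Lemma~\ref{lem:pair}(i) gives $x\in F$.

Now let $L=E$. On $F/E$ the operator $BD$ is quasinilpotent, so
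$AC=I-BD$ is invertible there, and hence so is $A$. As $x\in F$,
\[
 \dist(x,E)\leq\|(A_{F/E})^{-1}\|^k\dist(A^kx,E)\longrightarrow0.
 \qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem~3.4]{ACZ}}]\label{thm:main}
If $H$ is any complex Hilbert space, then $\PF(H)$ is a regularity.
\end{theorem}

\begin{proof}
Clearly $I\in\PF(H)$. By Lemma~\ref{lem:split}, each implication in
\eqref{eq:powers} and \eqref{eq:products} is proved once we exhibit a
triangular pair.

First let $A,B$ be any commuting operators with $AB\in\PF(H)$, and let
$(E,F)$ be the pair given by Lemma~\ref{lem:pair} for $AB$. Both
subspaces are invariant under $A$ and $B$. Since
$E=AB(E)\subseteq A(E)\subseteq E$ and $B_{H/F}A_{H/F}$ is bounded
below,
\begin{equation}\label{eq:factor}
 A(E)=E\qquad\text{and}\qquad A_{H/F}\text{ is bounded below}.
\end{equation}

\medskip\noindent\emph{Powers and roots.}
A triangular pair for $A$ is also one for $A^n$. Conversely, if
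$A^n\in\PF(H)$, take $B=A^{n-1}$ in~\eqref{eq:factor}. The operator
$A_{F/E}$ is quasinilpotent because its $n$th power is, so $(E,F)$ is a
triangular pair for $A$.

\medskip\noindent\emph{Factors.}
Let $(A,B,C,D)$ be a B\'ezout quadruple with $AB\in\PF(H)$, and let
$(E,F)$ be as in~\eqref{eq:factor}. The four operators induce commuting
operators $a,b,c,d$ on $F/E$, with $ab$ quasinilpotent and $ac+bd=I$.
Every $\lambda\in\sigma(a)$ equals $\chi(a)$ for a character $\chi$ of
the unital Banach algebra they generate. If $\lambda\neq0$, then
$\chi(ab)=0$ forces $\chi(b)=0$, so that
$1=|\lambda\chi(c)|\leq|\lambda|\,\|C\|$. Hence $\sigma(a)$ does not
accumulate at $0$. The Riesz decomposition gives $F/E=G_0\oplus G_1$,
with $a$ quasinilpotent on $G_0$ and invertible on $G_1$.

Let $E'\subseteq F$ be the inverse image of $G_1$. From $A(E)=E$ and
$a(G_1)=G_1$ we get $A(E')=E'$, while $A_{F/E'}$ is similar to
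$a|_{G_0}$. So $(E',F)$ is a triangular pair for $A$. Thus
$A\in\PF(H)$, and $B\in\PF(H)$ by symmetry.

\medskip\noindent\emph{Products.}
Let $(A,B,C,D)$ be a B\'ezout quadruple with $A,B\in\PF(H)$. Fix a
generalized Kato decomposition $H=M_A\oplus N_A$ of $A$. Let $P_A$ be
the projection onto $N_A$ along $M_A$, and $(E_A,F_A)$ the pair from
Lemma~\ref{lem:pair}. Do the same for $B$. Lemma~\ref{lem:coprime}
gives
\begin{equation}\label{eq:cross}
 A^{-1}(E_B)=E_B,\qquad A^{-1}(F_B)=F_B,\qquad N_A\subseteq E_B,
\end{equation}
and likewise with $A$ and $B$ exchanged. The closed subspaces
\[
 E=E_A\cap E_B,\qquad F=F_A\cap F_B
\]
are invariant under $A$ and $B$. We show that they form a triangular
pair for $AB$.

Each $x\in E$ equals $Au$ for some $u\in E_A$, and then $u\in E_B$
by~\eqref{eq:cross}. So $A(E)=E$. Likewise $B(E)=E$, and $AB(E)=E$.

By \eqref{eq:cross}, $A^{-1}(F)=F$ and $N_A\subseteq F$. Since
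$F\subseteq F_A=E_A+N_A\subseteq\Ran(A)+F$, the space $\Ran(A)+F$
equals $\Ran(A)+F_A$, which is closed. By~\eqref{eq:below}, $A_{H/F}$
is bounded below. The same holds for $B_{H/F}$, and hence for
$(AB)_{H/F}$.

Finally, let $x\in F$. Both $x-P_Ax$ and $P_Bx$ lie in $E_A$, the
latter because $N_B\subseteq E_A$. So $x-P_Ax-P_Bx$ lies in $E_A$, and
by symmetry in $E_B$. Thus $x\equiv P_Ax+P_Bx$ modulo $E$, which gives
\[
 \|((AB)_{F/E})^n\|\leq\|B\|^n\|A^nP_A\|+\|A\|^n\|B^nP_B\|.
\]
The $n$th root of the right side tends to $0$, so $(AB)_{F/E}$ is
quasinilpotent.
\end{proof}

The same proof recovers \cite[Proposition~3.3]{ACZ} and the
corresponding spectral mapping formulas of \cite[Corollary~3.5]{ACZ}.
For $\mathcal S\subseteq\B(H)$, write
$\sigma_{\mathcal S}(T)=\{\lambda\in\mathbb C:
T-\lambda I\notin\mathcal S\}$.

\begin{corollary}\label{cor:mapping}
Both $\RGD(H)$ and $\LGD(H)$ are regularities. If $\mathcal S$ is one
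of $\PF(H)$, $\RGD(H)$, $\LGD(H)$ and $T\in\B(H)$, then
\[
 \sigma_{\mathcal S}(f(T))=f(\sigma_{\mathcal S}(T))
\]
whenever $f$ is holomorphic on an open set containing $\sigma(T)$ and
is constant on no component of that set.
\end{corollary}

\begin{proof}
If $T|_M$ is surjective in Lemma~\ref{lem:pair}, then $F=H$. If $F=H$
in Lemma~\ref{lem:split}, then $M=E$ and $T|_M$ is surjective. Every
construction in the proof of Theorem~\ref{thm:main} preserves the
condition $F=H$, so that proof applies to $\RGD(H)$. Taking adjoints
exchanges $\RGD(H)$ with $\LGD(H)$ and respects both axioms. The
displayed formula holds for every regularity $\mathcal S$ and every
such $f$ by \cite[Theorem~1.4]{KM}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses the Hilbert space structure
only in Lemma~\ref{lem:split}, to obtain complements and one-sided
inverses. Some such use is unavoidable, since \eqref{eq:powers} fails
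for pseudo-Fredholm operators on a suitable separable Banach space
\cite[Theorem~4.1]{ACZ}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AC}
Z.~Aznay and F.~Chabbabi,
\emph{On Mbekhta's conjecture and pseudo-Fredholm operators on Banach
and Hilbert spaces}, arXiv:2610.23229 (2026).

\bibitem{ACZ}
Z.~Aznay, F.~Chabbabi and H.~Zariouh,
\emph{Pseudo-Fredholm operators form a regularity on Hilbert spaces},
arXiv:2611.04004 (2026).

\bibitem{DR}
C.~Davis and P.~Rosenthal,
\emph{Solving linear operator equations},
Canad. J. Math. \textbf{26} (1974), 1384--1389.

\bibitem{KM}
V.~Kordula and V.~M\"uller,
\emph{On the axiomatic theory of spectrum},
Studia Math. \textbf{119} (1996), 109--128.

\bibitem{KM2}
V.~Kordula and V.~M\"uller,
\emph{The distance from the Apostol spectrum},
Proc. Amer. Math. Soc. \textbf{124} (1996), 3055--3061.

\bibitem{Mbekhta}
M.~Mbekhta,
\emph{Op\'erateurs pseudo-Fredholm. I: R\'esolvant g\'en\'eralis\'e},
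J. Operator Theory \textbf{24} (1990), 255--276.

\end{thebibliography}

\end{document}
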